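\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the strong inviscid limit for the isentropic
compressible Navier-Stokes equations with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of M.~Paddick. On the half-space, the 3D
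isentropic Navier-Stokes system with density-dependent viscosities and a Navier
boundary condition has a conormally regular solution on a time interval that is
independent of the viscosity, and this solution converges to the Euler flow in
$L^2$ and $L^\infty$. We derive the uniform bound for a linear system, from a Green
formula and a product lemma that hold at fixed time. The solution is then built by
iteration directly on the uniform interval. A single $L^2$ estimate gives the
convergence of the iteration, uniqueness, and the inviscid limit with a rate.
\end{abstract}

\section{Introduction}

\subsection{The compressible system and the inviscid limit problem}

A barotropic fluid fills the half-space $\Omega=\{x=(y,z):y\in\R^2,\ z>0\}$. Its
density $\rho$ and its velocity $u$ obey
\begin{equation}\label{NS}
\p_t\rho+\dv(\rho u)=0,\qquad
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\eps\dv\St+\rho F .
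\end{equation}
Here $\eps>0$, $F$ is a given force, $P(\rho)=P_1\rho^\gamma$ with $P_1>0$ and
$\gamma>1$, and
\[
\St=\St[u]=\mu(\nabla u+\nabla u^T)+(\lambda-\mu)(\dv u)I ,
\]
where $\mu$ and $\lambda$ are positive functions of $\rho$.

\begin{nota}
The index $\tau$ refers to the first two components or variables. Thus
$u_\tau=(u_1,u_2)$, $\nabla_\tau=(\p_1,\p_2)$ and $\St_{\tau3}=(\St_{13},\St_{23})$.
We write $\p=(\p_0,\p_1,\p_2,\p_3)=(\p_t,\p_{y_1},\p_{y_2},\p_z)$.
\end{nota}

The wall is impermeable and the fluid slips along it:
\begin{equation}\label{BC}
u_3=0,\qquad \mu\,\p_zu_\tau=2a\,u_\tau\qquad\text{on }z=0,
\end{equation}
with $a\in\R$ of either sign. The unknown $U=(\rho-1,u)$ tends to $0$ as
$|x|\to\infty$. For $\eps=0$, \eqref{NS} is the compressible Euler system, and only
the condition $u_3=0$ is kept. The loss of the other condition creates a boundary
layer.

For incompressible fluids, the limit $\eps\to0$ with a Navier condition was
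justified in $L^2$ by D.~Iftimie and G.~Planas \cite{IP}, and the layer was
described by D.~Iftimie and F.~Sueur \cite{IS}. N.~Masmoudi and F.~Rousset
\cite{MR} obtained uniform bounds in conormal Sobolev spaces. M.S.~Ayd{\i}n and
I.~Kukavica \cite{AK} later lowered the regularity that this requires.

For compressible fluids, Y.-G.~Wang and M.~Williams \cite{WW} justified a boundary
layer expansion, and F.~Sueur \cite{S} treated weak solutions. Uniform conormal
bounds for \eqref{NS}--\eqref{BC} are due to M.~Paddick \cite{P}. Y.~Wang, Z.~Xin
and Y.~Yong \cite{WXY} obtained such bounds in curved domains for constant
viscosities, with an additional estimate on the Laplacian of the pressure and with
rates of convergence. Later work covers heat conduction \cite{W}, the low Mach
number limit \cite{MRS}, anisotropic viscosity \cite{GPWY} and the coupling with a
Poisson equation \cite{LW}. The purpose of this paper is to prove the results of
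\cite{P} by a shorter argument.

\subsection{The conormal setting}

Fix an integer $m\ge6$. For $\alpha=(\alpha_0,\dots,\alpha_3)\in\mathbb N^4$, put
\[
\phi(z)=\frac{z}{4m(1+z)},\qquad Z^\alpha=\phi(z)^{\alpha_3}\p^\alpha .
\]
The operators of order one are $Z_0=\p_t$, $Z_1=\p_1$, $Z_2=\p_2$ and
$Z_3=\phi\p_z$. At each time, we set
\[
\|f\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^2(\Omega)}^2,\qquad
\|f\|_{k,\infty}=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^\infty(\Omega)},\qquad
|f|_k=\|f\|_k+\|\p_zf\|_{k-1},
\]
and $\|f\|_\infty=\|f\|_{0,\infty}$. These norms include time derivatives. They are
equivalent to those of \cite{P}, which use powers of $\frac z{1+z}\p_z$ (see
section~\ref{s:prel}). If $f$ tends to a constant $c$ at infinity, $|f|_k$ stands for
$|c|+|f-c|_k$. A function is called \emph{smooth} if all its derivatives, of order
zero and higher, are in $L^2$ of the space-time domain under consideration.

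\subsection{Results and method of proof}

The class of solutions and the class of data in \cite{P} are defined by
\begin{align*}
\cE_m(T,U)&=\sup_{[0,T]}\big(\|U\|_m^2+\|\p_zu_\tau\|_{m-1}^2
  +\|\p_zu_\tau\|_{1,\infty}^2\big)\\
&\qquad+\int_0^T\big(\|\p_z(\rho,u_3)\|_{m-1}^2+\|\p_z\rho\|_{1,\infty}^2
  +\|\p_t\p_z\rho\|_{1,\infty}^2\big)\,dt,\\
\cN_m(f)&=\|f\|_m^2+\|\nabla f\|_{m-1}^2+\|\nabla f\|_{2,\infty}^2 .
\end{align*}
In the next three statements, $\mu$ and $\lambda$ are positive $C^m$ functions on
$(0,\infty)$, $\sup_{|t|\le1}\cN_m(F)<\infty$, and $\eps_0>0$ is arbitrary.

\begin{theo}[Uniform existence]\label{t:exist}
Suppose that $F=0$ for $t<0$. There are $T^*>0$ and $C$ such that, for every
$\eps\in(0,\eps_0]$, the problem \eqref{NS}--\eqref{BC} has a unique solution
$U^\eps$ that vanishes for $t\le0$ and has $\cE_m(T^*,U^\eps)<\infty$. It satisfies
$\frac12\le\rho\le2$ and, with $T=T^*$,
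\begin{equation}\label{bound}
\sup_{[0,T]}\big(|U|_m+\|\nabla u\|_{1,\infty}+\|\nabla\rho\|_{2,\infty}\big)
+\eps\int_0^T\big(\|\nabla u\|_m^2+\|\nabla^2u_\tau\|_{m-1}^2\big)\,dt\le C .
\end{equation}
\end{theo}

\begin{theo}[Inviscid limit]\label{t:limit}
Under the same assumptions, the Euler system with $u_3|_{z=0}=0$ has a unique
solution $V$ that vanishes for $t\le0$ and has $\cE_m(T^*,V)<\infty$. On $[0,T^*]$,
\[
\|U^\eps-V\|_0\le C\eps^{1/2},\qquad \|U^\eps-V\|_\infty\le C\eps^{1/5}.
\]
\end{theo}

\begin{theo}[Uniform bound for general initial data]\label{t:apriori}
Given $N_0,c>0$, there are $T^*>0$ and $C$ with the following property. If
$0<\eps\le\eps_0$, $T\le T^*$, and $U$ is a smooth solution of
\eqref{NS}--\eqref{BC} on $[0,T]$ with $\cN_m(U)\le N_0$ and $\rho\ge c$ at $t=0$,
then $\rho\ge c/2$ and \eqref{bound} holds.
\end{theo}

These statements contain Theorems 1.1--1.3 of \cite{P}. There $m\ge7$, the top-order
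norms of $\p_z\rho$ and $\p_zu_3$ are only bounded in $L^2$ in time, and no rate is
given. Our rates are not meant to be optimal; compare \cite{WXY}.

All three follow from an estimate for a linear system. Put $p=P(\rho)-P(1)$ and
$\kappa=1/(\rho P'(\rho))$, and regard $\kappa,\rho,\mu,\lambda$ as functions of $p$.
We say that the data are \emph{admissible} with constant $K$ if these four functions
are defined on $\R$, are at least $1/K$ and have $C^m$ norms at most $K$, and if
$|F|_m+\|\nabla F\|_{1,\infty}\le K$ on $[0,1]$. Given a state
$\bar Y=(\bar p,\bar u)$ with $\bar u_3|_{z=0}=0$, we evaluate the four functions at
$\bar p$, set $D_t=\p_t+\bar u\cdot\nabla$, and look for $Y=(p,u)$ such that
\begin{equation}\label{L}
\left\{
\begin{aligned}
&\kappa D_tp+\dv u=0,\qquad \rho D_tu+\nabla p=\eps\dv\St+\rho F &&\text{in }\Omega,\\
&u_3=0,\qquad \St_{\tau3}=2a\,u_\tau &&\text{on }z=0 .
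\end{aligned}\right.
\end{equation}
For $\bar Y=Y$, this is \eqref{NS}--\eqref{BC}. The norm that we propagate is
\[
X(Y)=|Y|_m+|\p_zu_3|_{m-1}+\|\p_zp\|_{2,\infty}+\|\p_zu_\tau\|_{1,\infty}
+\sqrt\eps\,\|\p_zu_\tau\|_{2,\infty}.
\]

\begin{theo}[The linear estimate]\label{t:lin}
Given $K,M_0,\eps_0$, there are $M\ge M_0$, $T^*\in(0,1]$ and $C_*$ with the
following property. Let the data be admissible, $0<\eps\le\eps_0$ and $T\le T^*$. Let
$\bar Y$ and $Y$ be smooth and satisfy \eqref{L} on $[0,T]$. If $X(\bar Y)$ and $X(Y)$
are at most $M_0$ at $t=0$ and at most $2M$ on $[0,T]$, then
\[
\sup_{[0,T]}X(Y)\le M,\qquad
\eps\int_0^T\big(\|\nabla u\|_m^2+\|\nabla^2u_\tau\|_{m-1}^2\big)\,dt\le C_* .
\]
\end{theo}

The proof keeps the division made in \cite{P}. There is an energy estimate on $Y$, a
parabolic equation for a modified vorticity as in \cite{MR}, the mass equation for
$\p_zu_3$, and a damped transport equation for $\p_zp$, which goes back to
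A.~Matsumura and T.~Nishida \cite{MN}. The simplifications are the following.
\begin{itemize}
\item The viscous terms stay in divergence form, and every integration by parts on
them is an instance of one Green formula. As $\phi'$ is small, its error term is
absorbed without induction on the order. Weighted derivatives $\phi^j\p_z^j$ with a
small slope were used for the no-slip problem in \cite{WWZ,FTZ}.
\item Products are estimated at fixed time by one elementary lemma, of the anisotropic
kind used in \cite{MR,AK}. It replaces the space-time Gagliardo-Nirenberg inequality
of \cite{G}, and nothing has to be tracked beyond membership of two classes.
\item We multiply the modified vorticity of \cite{P} by $\mu$. The result is a shear
stress, on which the plain Laplacian acts. One equation then serves for both the $L^2$
and the $L^\infty$ estimates, with variable viscosities.
\item The damping bounds $\p_zp$ at every time and up to top order, by the same
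differential inequality in $L^2$ and in $L^\infty$. Neither a boundary strip nor the
smallness of $\eps$ is needed.
\item Since the estimate is proved for a linear system, the classical scheme of
boundedness in a high norm and contraction in $L^2$ \cite{M} runs on the uniform
interval. No nonlinear local theory or continuation argument is needed. As in
\cite{AK}, the inviscid limit is that of a Cauchy family.
\end{itemize}
Apart from textbook facts, the only result that we quote is the solvability of a
linear parabolic system with smooth coefficients, for fixed $\eps$.

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{s:main} deduces
Theorems~\ref{t:exist} and~\ref{t:limit} from Theorem~\ref{t:lin}.
Section~\ref{s:prel} contains the Green formula and the product lemma. We estimate $Y$,
$\p_zu_\tau$, $\p_zu_3$ and $\p_zp$ in sections \ref{s:Y} to \ref{s:R}, and we obtain
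Theorems~\ref{t:lin} and~\ref{t:apriori} in section~\ref{s:end}.

\section{Proof of Theorems \ref{t:exist} and \ref{t:limit}}\label{s:main}

We begin with three facts about \eqref{L} with admissible data.

\begin{lemma}[Coercivity]\label{l:coer}
If $w\in H^1(\Omega)$ and $w_3|_{z=0}=0$, then
\[
\int_\Omega\St[w]:\nabla w+2a\int_{z=0}|w_\tau|^2
\ge\frac1{2K}\|\nabla w\|_0^2-C\|w\|_0^2,
\]
where $C$ depends only on $K$, $a$ and $\|\nabla\bar p\|_\infty$.
\end{lemma}

\begin{proof}
By density we may take $w$ smooth. Then
\[
\St[w]:\nabla w=\mu|\nabla w|^2+\lambda(\dv w)^2+\mu\dv(w\cdot\nabla w-w\dv w).
\]
The third component of the last vector field is
$w_\tau\cdot\nabla_\tau w_3-w_3\dv_\tau w_\tau$, which vanishes on $z=0$. After an
integration by parts, the last term therefore contributes at most
$C\|w\|_0\|\nabla w\|_0$. So does the boundary integral, because
$\int_{z=0}|w|^2\le2\|w\|_0\|\p_zw\|_0$.
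\end{proof}

\begin{lemma}[Linear solvability]\label{l:solve}
Let $\eps>0$ and let $\kappa,\rho,\mu,\lambda$ be $C^\infty$. If $\bar Y$ and $F$ are
smooth on $(-\infty,T)\times\Omega$ and vanish for $t<0$, then \eqref{L} has a solution
with the same two properties.
\end{lemma}

\begin{proof}
Let $\cH^j_t$ be the space of functions on $(-\infty,t)\times\Omega$ that vanish for
negative times and have $\p_t^i\p_x^\beta f\in L^2$ for $2i+|\beta|\le j$. We use the
following classical result (\cite{So}, \cite[Chapter VII]{LSU}). For $k\ge0$ and
$f\in\cH^{2k}_t$, the parabolic system $\rho D_tu-\eps\dv\St=f$, with the boundary
conditions in \eqref{L}, has a unique solution in $\cH^{2k+2}_t$, and
$\|u\|_{\cH^{2k+2}_t}\le C\|f\|_{\cH^{2k}_t}$ uniformly in $t\le T$. The complementing
condition holds because these boundary conditions are those of the coercive form of
Lemma~\ref{l:coer}.

Given $p\in\cH^{2k+1}_T$, solve this system with $f=\rho F-\nabla p$. Then solve
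$D_t\tilde p=-\kappa^{-1}\dv u$ along the flow of $\bar u$, which is tangent to the
boundary. The usual energy estimate for transport equations shows that the affine map
$p\mapsto\tilde p$ satisfies
\[
\|\tilde p-\tilde p'\|_{\cH^{2k+1}_t}^2
\le C\int_0^t\|u-u'\|_{\cH^{2k+2}_s}^2\,ds
\le C\int_0^t\|p-p'\|_{\cH^{2k+1}_s}^2\,ds .
\]
Some power of this map is thus a contraction. Its fixed point is unique, so it does not
depend on $k$.
\end{proof}

\begin{lemma}[Stability]\label{l:stab}
Let $0\le\eps\le\eps_0$. Let $Y$ solve \eqref{L} with a source $f\in L^2$ in place of
$\rho F$, and with the single boundary condition $u_3=0$ if $\eps=0$. Let $Y'$ solve
the same problem with $\bar Y',f',\mu',\lambda'$ in place of $\bar Y,f,\mu,\lambda$,
and put $\eta=\sup_\R(|\mu-\mu'|+|\lambda-\lambda'|)$. Suppose that $Y=Y'$ at $t=0$,
and that $Y,Y',\bar Y,\bar Y'$ and their first derivatives are bounded by $L$ in
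$L^\infty(0,T;L^2\cap L^\infty)$, with $T\le1$. Then, with $C=C(K,a,\eps_0,L)$,
\[
\|(Y-Y')(t)\|_0^2\le C\int_0^t\big(\|\bar Y-\bar Y'\|_0^2+\|f-f'\|_0^2+\eta^2\big)\,ds .
\]
\end{lemma}

\begin{proof}
The difference $(q,w)=Y-Y'$ satisfies
\[
\kappa D_tq+\dv w=r_0,\qquad \rho D_tw+\nabla q=\eps\dv(\St[w]+\Theta)+f-f'+r,
\]
where $\Theta=\St[u']-\St'[u']$ and
$|r_0|+|r|+|\Theta|\le C(|\bar Y-\bar Y'|+\eta)|\p Y'|$. On the boundary, $w_3=0$ and,
if $\eps>0$, $(\St[w]+\Theta)_{\tau3}=2aw_\tau$. Multiply by $(q,w)$ and integrate.
The terms $q\dv w$ and $w\cdot\nabla q$ cancel, and Lemma~\ref{l:coer} gives
\[
\frac d{dt}\int_\Omega\big(\kappa q^2+\rho|w|^2\big)
\le C\big(\|(q,w)\|_0^2+\|(r_0,r,\Theta)\|_0^2+\|f-f'\|_0^2\big).
\]
Gronwall's lemma concludes.
\end{proof}

Lemma~\ref{l:prod}(a) below shows that $F$ is bounded, and that $X(Y)$ controls $Y$ and
$\p Y$ in $L^2\cap L^\infty$. We shall also use the interpolation inequality
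\begin{equation}\label{interp}
\|f\|_\infty\le C\|f\|_0^{2/5}\|\nabla f\|_\infty^{3/5}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Modify the four coefficient functions outside the range $\frac14\le\rho\le4$ so that
the data are admissible, keeping $\kappa$ and $\rho$ of class $C^\infty$. Let
$\mu^n,\lambda^n$ be mollifications of $\mu,\lambda$. Let $F^n$ be the convolution of
$F$ with a nonnegative mollifier supported in $\{t>0,\ z<0\}$. Then $F^n$ is smooth and
vanishes for $t<0$, and since $\phi$ is increasing, the convolution does not increase
the conormal norms. So these data are admissible with a fixed $K$. We arrange that
\[
\|F^n-F\|_{L^2((0,1)\times\Omega)}+\sup_\R\big(|\mu^n-\mu|+|\lambda^n-\lambda|\big)
\le2^{-n}.
\]

Take $M$ and $T^*$ from Theorem~\ref{t:lin} with $M_0=1$. Put $Y^0=0$, and let
$Y^{n+1}$ be given by Lemma~\ref{l:solve} for $\bar Y=Y^n$ and the data
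$F^n,\mu^n,\lambda^n$. Suppose that $X(Y^n)\le M$ on $[0,T^*]$. The continuous function
$X(Y^{n+1})$ vanishes at $t=0$, and it is at most $M$ as long as it has not exceeded
$2M$. So it is at most $M$ on $[0,T^*]$. By induction, all the iterates satisfy the
conclusions of Theorem~\ref{t:lin}.

By Lemma~\ref{l:stab}, $d_n=\sup_t\|Y^{n+1}-Y^n\|_0^2$ satisfies
$d_n\le CT^*d_{n-1}+C4^{-n}$. We decrease $T^*$, independently of $\eps$, so that
$CT^*\le1/8$. Then $d_n=O(4^{-n})$, and $Y^n$ converges to some $Y$ in
$C([0,T^*];L^2)$, hence uniformly by \eqref{interp}. The bounds pass to the limit by
weak compactness. As $u^n$ is bounded in $L^2(0,T^*;H^2)$ for fixed $\eps$, so do the
equations and the boundary conditions. Thus $Y$ solves \eqref{L} with $\bar Y=Y$.
Since $|p|\le CT^*$, we have $\frac12\le\rho\le2$ after decreasing $T^*$ once more. We
have then solved \eqref{NS}--\eqref{BC}, and \eqref{bound} follows from
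Lemma~\ref{l:prod}. Being Lipschitz and in $L^2$, the solution tends to $0$ at infinity.

Now let $U'$ be any solution that vanishes for $t\le0$ and has
$\cE_m(T^*,U')<\infty$. Integration in time shows that $|U'|_{m-1}$ and
$\|\p_z\rho'\|_\infty$ are bounded. By Lemma~\ref{l:prod}(a), so is
$\|U'\|_{1,\infty}$. As long as $\frac14\le\rho'\le4$, the mass equation bounds
$\p_zu_3'$, and Lemma~\ref{l:stab} applies with $\bar Y=Y$ and $\bar Y'=Y'$. Gronwall's
lemma gives $U'=U^\eps$ on that interval. In particular $\rho'$ stays in $[\frac12,2]$,
so the interval is all of $[0,T^*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
We have $|\dv\St|\le C(|\nabla u|+|\nabla^2u|)$, and $X(Y)$ controls
$\|\nabla^2u_3\|_0$. With \eqref{bound}, this gives
$\int_0^{T^*}\|\eps\dv\St^\eps\|_0^2\,dt\le C\eps$. Now regard $Y^\eps$ as a solution
of the \emph{inviscid} system with source $f=\rho^\eps F+\eps\dv\St^\eps$.
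Lemma~\ref{l:stab} with zero viscosity and Gronwall's lemma give
\[
\sup_{[0,T^*]}\|Y^\eps-Y^{\eps'}\|_0^2\le C(\eps+\eps').
\]
So $U^\eps$ converges to some $V$ at the stated rate in $L^2$, and by \eqref{interp} at
the stated rate in $L^\infty$. The limit solves the Euler system and inherits the bound
on the supremum in \eqref{bound}. Uniqueness is proved as above, with $\eps=0$.
\end{proof}

\section{Preliminaries on conormal derivatives}\label{s:prel}

\subsection{Commutation with $\p_z$}

The operators $Z^\alpha$ satisfy the ordinary Leibniz formula. With $e_3=(0,0,0,1)$,
\begin{equation}\label{com}
Z^{\alpha+e_3}=\phi Z^\alpha\p_z,\qquad
\p_zZ^\alpha=Z^\alpha\p_z+\alpha_3\phi'Z^{\alpha-e_3}\p_z .
\end{equation}
In particular, $Z_3Z^\alpha=Z^{\alpha+e_3}+\alpha_3\phi'Z^\alpha$. Hence
$Z_0^{\alpha_0}\cdots Z_3^{\alpha_3}-Z^\alpha$ is a combination of the $Z^\beta$ with
$|\beta|<|\alpha|$, whose coefficients are functions of $z$ that are bounded together
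with their derivatives. This proves the equivalence of norms stated in the introduction.
It also shows that $[Z^\alpha,Z_j]$ is a conormal operator of order at most $|\alpha|$,
and that
\begin{equation}\label{equiv}
|f|_k\simeq\|f\|_0+\|\p f\|_{k-1},\qquad |Z_jf|_{k-1}\lesssim|f|_k .
\end{equation}
In this section, the implied constants depend only on $m$. We write
$\langle f,g\rangle_k=\sum_{|\alpha|\le k}\int_\Omega Z^\alpha f\cdot Z^\alpha g$.

\begin{lemma}[Green formula]\label{l:green}
Let $1\le k\le m$. Let $f$ be a $C^{k+1}$ function and $G$ a $C^k$ vector field up to
the boundary, such that $f,\nabla f,G,\dv G$ have finite $\|\cdot\|_k$ norms. Then
\[
\Big|\langle\dv G,f\rangle_k+\langle G,\nabla f\rangle_k
+\sum_{|\alpha|\le k}\int_{z=0}Z^\alpha G_3\,Z^\alpha f\Big|
\le\frac12\|G\|_k\|\p_zf\|_{k-1}.
\]
\end{lemma}

\begin{proof}
Integrate $\phi^{2\alpha_3}\,\p^\alpha f\,\dv\p^\alpha G$ by parts. The derivative of
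the weight produces $-2\alpha_3\int\phi'\,Z^\alpha G_3\,Z^{\alpha-e_3}\p_zf$, and
$0\le2\alpha_3\phi'\le\frac12$. Sum over $\alpha$.
\end{proof}

\subsection{Products and commutation with a function}

\begin{lemma}\label{l:prod}
Let $4\le k\le m$. The function $b$ may tend to a nonzero constant at infinity.
\begin{enumerate}
\item[(a)] $\|f\|_{k-2,\infty}^2\lesssim\|f\|_k\|\p_zf\|_{k-1}$. In particular,
$\|b\|_{k-2,\infty}\lesssim|b|_k$.
\item[(b)] $\|bg\|_{k-1}\lesssim|b|_k\|g\|_{k-1}$ and $|bg|_k\lesssim|b|_k|g|_k$.
Moreover, $|\Phi(b)|_k$ is bounded in terms of $|b|_k$ and $\|\Phi\|_{C^k}$.
\item[(c)] $\|[Z^\alpha,b]g\|_0\lesssim|b|_k(\|g\|_{k-1}+\|g\|_\infty)$ for
$|\alpha|\le k$. Hence $\|bg\|_k\lesssim|b|_k(\|g\|_k+\|g\|_\infty)$.
\item[(d)] If $f|_{z=0}=0$, then $|f/\phi|_k\lesssim|f|_k+|\p_zf|_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration in $z$ gives
\[
\|f\|_{L^\infty_zH_y^{(s+s')/2}}^2\le2\|f\|_{L^2_zH_y^s}\|\p_zf\|_{L^2_zH_y^{s'}} .
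\]
For (a), apply this to $Z^\alpha f$ with $(s,s')=(2,1)$, and use \eqref{com} and
$H^{3/2}(\R^2)\subset L^\infty$.

Next, consider a product $Z^\beta b\,Z^{\beta'}g$ with $|\beta|+|\beta'|\le k$ and
$|\beta'|\le k-1$. We bound it in $L^2$ in one of three ways.
\begin{itemize}
\item If $|\beta|\le k-2$, then (a) gives the bound $|b|_k\|g\|_{k-1}$.
\item If $|\beta|=k-1$, then $|\beta'|\le1$. The case $s=s'=0$ above and
$H^2(\R^2)\subset L^\infty$ give
$\|Z^\beta b\|_{L^\infty_zL^2_y}\|Z^{\beta'}g\|_{L^2_zL^\infty_y}\lesssim|b|_k\|g\|_3$.
\item If $|\beta|=k$, then $\beta'=0$ and the bound is $|b|_k\|g\|_\infty$.
\end{itemize}
This proves (c), and also the first inequality of (b), for which the third case does not
occur. The second inequality of (b) follows from the first, by \eqref{equiv} and
$\p(bg)=b\,\p g+g\,\p b$. For $|\alpha|\le k-1$, $Z^\alpha\p\Phi(b)$ is a sum of terms
$\Phi^{(r+1)}(b)Z^{\beta_1}b\cdots Z^{\beta_r}b\,Z^{\beta'}\p b$ with $\beta_i\ne0$ and
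$\beta_1+\dots+\beta_r+\beta'=\alpha$. Either all the $|\beta_i|$ are at most $k-2$, or
$r=1$ and $\beta'=0$, so the first two cases apply again.

For (d), we have $1/\phi=4m(1+1/z)$ and $f/z=\int_0^1(\p_zf)(sz)\,ds$. Since
$s\phi(z)\le\phi(sz)$,
\[
|Z^\alpha\p_z^j(f/z)|\le\int_0^1|Z^\alpha\p_z^{j+1}f|(sz)\,ds\qquad(j=0,1).
\]
Minkowski's inequality and $\int_0^1s^{-1/2}ds=2$ give $|f/z|_k\le2|\p_zf|_k$.
\end{proof}

\section{Proof of Theorem \ref{t:lin}, part I: estimates on $Y$}\label{s:Y}

We now work under the hypotheses of Theorem~\ref{t:lin}, with $M\ge M_0$ still to be
chosen.

\begin{nota}
The positive constants $C_0$ and $c_0$ depend only on $m,a,K,\eps_0$ and $M_0$. The
constant $C$ may also depend on $M$. We assume that $CT\le1$ for the finitely many
constants $C$ that occur, and our aim is to show that $X(Y)\le C_0$.

A \emph{coefficient} $b$ is a function of $\bar p$ whose $C^m$ norm is at most $C_0$,
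such as $\kappa$ or $\rho/\mu$. We write
\[
f\in\cA\ \text{ if }\ |f|_{m-1}\le C,\qquad
f\in\cB\ \text{ if }\ \|f\|_{m-1}+\|f\|_{1,\infty}\le C .
\]
\end{nota}

A bound by $C$ that is deduced at a fixed time from $X(Y),X(\bar Y)\le2M$ holds at
$t=0$ with $C_0$ in place of $C$. For such bounds, and for any of our norms, integration
in time therefore gives the rule
\begin{equation}\label{slow}
\|f\|+\|\p_tf\|\le C\quad\Longrightarrow\quad\|f\|\le C_0+CT\le C_0+1 .
\end{equation}

By Lemma~\ref{l:prod}, $\cA\cdot\cA\subset\cA$ and $\cA\cdot\cB\subset\cB$. The elements
of $\cA$ are bounded in $\|\cdot\|_{m-3,\infty}$, and those that vanish at infinity
belong to $\cB$. The same lemma and the definition of $X$ give
$|b|_m+\|\p b\|_{2,\infty}\le C$, and
\begin{equation}\label{classes}
Y,\ Z_jY,\ \p u_3,\ u_3/\phi,\ b,\ Z_jb,\ F\in\cA,\qquad \p Y,\ \p b,\ \p F\in\cB ,
\end{equation}
and likewise for $\bar Y$. The transport operator is conormal:
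\[
D_t=\sum_{j=0}^3v_jZ_j,\qquad v=(1,\bar u_1,\bar u_2,\bar u_3/\phi)\in\cA .
\]
So $D_tY$ and $D_tb$ are in $\cA$. For $0\le l\le3$, we have
\begin{equation}\label{dcom}
[\p_l,bD_t]Y=\p_lb\,D_tY+b\,\p_l\bar u_\tau\cdot\nabla_\tau Y+b\,\p_l\bar u_3\,\p_zY\in\cB,
\end{equation}
because each term is the product of an element of $\cA$ and an element of $\cB$.
Finally, \eqref{slow} bounds $|Y|_{m-1}$, $\|\p Y\|_\infty$ and $|\p_zu_3|_{m-2}$ by
$C_0$, and likewise for $\bar Y$. With Lemma~\ref{l:prod}, this gives
\begin{equation}\label{low}
|Y|_{m-1}+\|\p Y\|_\infty+|\bar Y|_{m-1}+|b|_{m-1}+|v|_{m-2}\le C_0 .
\end{equation}

\subsection{Conormal energy estimates}

Put $E_k(b,f)=\sum_{|\alpha|\le k}\int_\Omega b\,|Z^\alpha f|^2$.

\begin{lemma}\label{l:transp}
If $f$ is a component of $Y$ and $k=m$, or if $f\in\cB$ and $k=m-1$, then
\[
\langle bD_tf,f\rangle_k\ge\frac12\frac d{dt}E_k(b,f)-C .
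\]
\end{lemma}

\begin{proof}
The functions $b$ and $\bar u$ are Lipschitz, and $\bar u$ is tangent to the boundary.
So it is enough to show that $\|[Z^\alpha,bD_t]f\|_0\le C$ for $|\alpha|\le k$. In the
first case, write $bD_t=\sum b_l\p_l$ with $(b_l)=b\,(1,\bar u)$, so that
$|b_l|_m\le C$. The commutator equals
$\sum_l[Z^\alpha,b_l]\p_lf+b_3[Z^\alpha,\p_z]f$, and we apply Lemma~\ref{l:prod}(c) and
\eqref{com}. In the second case, it equals
$\sum_j\big([Z^\alpha,bv_j]Z_jf+bv_j[Z^\alpha,Z_j]f\big)$, and
Lemma~\ref{l:prod}(c) applies with $k=m-1$ and $g=Z_jf$.
\end{proof}

\begin{propo}\label{p:Y}
We have $\displaystyle\sup_{[0,T]}\|Y\|_m^2+\eps\int_0^T\|\nabla u\|_m^2\,dt\le C_0$.
\end{propo}

\begin{proof}
Take the product $\langle\cdot,\cdot\rangle_m$ of \eqref{L} with $Y$. Lemma~\ref{l:green}
with $G=u$ and $f=p$ bounds $\langle\dv u,p\rangle_m+\langle\nabla p,u\rangle_m$ by $C$.
Hence, by Lemma~\ref{l:transp},
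\[
\frac12\frac d{dt}\big(E_m(\kappa,p)+E_m(\rho,u)\big)
\le C+\eps\langle\dv\St,u\rangle_m .
\]
Let $w=Z^\alpha u$ with $|\alpha|\le m$. On the boundary, $w_3=0$ and
$Z^\alpha\St_{\tau3}=2aw_\tau$. By Lemma~\ref{l:prod}(c) and \eqref{com}, both
$Z^\alpha\St-\St[w]$ and $Z^\alpha\nabla u-\nabla w$ are bounded by $C$ in $L^2$. We
apply Lemma~\ref{l:green} to each row of $\St$, and then Lemma~\ref{l:coer}:
\[
\langle\dv\St,u\rangle_m
\le-\sum_{|\alpha|\le m}\Big(\int_\Omega\St[w]:\nabla w+2a\int_{z=0}|w_\tau|^2\Big)
+C(1+\|\nabla u\|_m)\le-c_0\|\nabla u\|_m^2+C .
\]
It remains to integrate in time.
\end{proof}

We call \emph{viscous remainder} a sum of terms of the form $b\,\nabla_\tau\nabla u$ and
of an element of $\cB$. If $H$ is such a sum, then Lemma~\ref{l:prod}(c) and \eqref{low}
give $\|H\|_{m-1}\le C_0\|\nabla u\|_m+C$. Therefore
\begin{equation}\label{rem}
\eps\int_0^T\|H\|_{m-1}^2\,dt\le C_0 .
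\end{equation}

\subsection{$L^\infty$ estimates}

\begin{propo}\label{p:visc}
We have $\sqrt\eps\,\|\nabla u\|_{m-3,\infty}+\eps\|\nabla^2u\|_{2,\infty}\le C$ and
$\sqrt\eps\,\|\p_zu_\tau\|_{2,\infty}\le C_0$.
\end{propo}

\begin{proof}
As $\St\in\cB$, the tangential momentum equation
\[
\eps\,\p_z\St_{\tau3}=\rho D_tu_\tau+\nabla_\tau p-\rho F_\tau
-\eps\,(\p_1\St_{\tau1}+\p_2\St_{\tau2})
\]
gives $\eps\|\p_z\St_{\tau3}\|_{m-2}\le C$. By Lemma~\ref{l:prod}(a),
$\eps\|\St_{\tau3}\|_{m-3,\infty}^2\le C$. This bounds the first term, since
$\p_zu_\tau=\mu^{-1}\St_{\tau3}-\nabla_\tau u_3$ and the other entries of $\nabla u$ are
in $\cA$. As $m-3\ge3$, the last assertion follows from \eqref{slow}.

Expanding $\dv\St$, we see that
$\eps\operatorname{diag}(\mu,\mu,\mu+\lambda)\p_z^2u$ is the sum of
$\rho D_tu+\nabla p-\rho F$ and of terms of the forms $\eps b\,\nabla_\tau\nabla u$ and
$\eps\nabla b\,\nabla u$. All of these are now bounded in $\|\cdot\|_{2,\infty}$.
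\end{proof}

\section{Proof of Theorem \ref{t:lin}, part II: estimates on $\p_zu_\tau$}\label{s:W}

Set
\[
\omega=\p_zu_\tau-\nabla_\tau u_3,\qquad
W=\mu\omega-2au_\tau=\St_{\tau3}-2au_\tau-2\mu\nabla_\tau u_3 .
\]
Then $W\in\cB$, and $W=0$ on the boundary. For $i=1,2$, apply $\p_z$ to the $i$-th
momentum equation and $\p_i$ to the third one, and subtract. The pressure disappears.
The viscous terms give
\[
\p_z(\dv\St)_i-\p_i(\dv\St)_3=\Delta W_i+\dv H_i,
\]
where the vector $H_i$ has the components
\[
H_{ij}=-\p_jW_i-\p_i\St_{3j}\quad(j=1,2),\qquad
H_{i3}=\p_z(2au_i+2\mu\,\p_iu_3)+\p_1\St_{i1}+\p_2\St_{i2}-\p_i\St_{33}.
\]
With the coefficient $\nu=\rho/\mu$, we obtain
\begin{equation}\label{W}
\nu D_tW-\eps\Delta W=G+\eps\dv H,
\end{equation}
where
\[
G_i=\p_z(\rho F_i)-\p_i(\rho F_3)-[\p_z,\rho D_t]u_i+[\p_i,\rho D_t]u_3
+\nu\,(\omega_iD_t\mu-2aD_tu_i).
\]
By \eqref{classes} and \eqref{dcom}, $G\in\cB$ and $H$ is a viscous remainder.

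\subsection{Conormal energy estimates}

\begin{propo}\label{p:W2}
We have $\displaystyle\sup_{[0,T]}\|W\|_{m-1}^2+\eps\int_0^T\|\nabla W\|_{m-1}^2\,dt\le C_0$.
\end{propo}

\begin{proof}
Take the product $\langle\cdot,\cdot\rangle_{m-1}$ of \eqref{W} with $W$. There is no
boundary term in Lemma~\ref{l:green}, which gives
\[
\langle\dv(\nabla W+H),W\rangle_{m-1}
\le-\tfrac12\|\nabla W\|_{m-1}^2+\tfrac32\|H\|_{m-1}\|\nabla W\|_{m-1}.
\]
With Lemma~\ref{l:transp}, we get
$\frac d{dt}E_{m-1}(\nu,W)+\frac\eps2\|\nabla W\|_{m-1}^2\le C+5\eps\|H\|_{m-1}^2$.
Integrate and use \eqref{rem}.
\end{proof}

\subsection{$L^\infty$ estimates}

\begin{propo}\label{p:Winf}
We have $\|W\|_{1,\infty}\le C_0$.
\end{propo}

\begin{proof}
We first check that $\tilde G=G+\eps\dv H$ satisfies $\|\tilde G\|_{1,\infty}\le C$.
Proposition~\ref{p:visc} bounds $\eps\nabla^2u$, $\eps\nabla\St$ and $\eps\nabla W$ in
$\|\cdot\|_{2,\infty}$. This covers every term of $\eps\dv H$ except
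$2\eps\,\p_z^2(\mu\,\p_iu_3)$. Now
\[
\p_z^2(\mu\,\p_iu_3)=(Z_3\p_z\mu)\,\p_i(u_3/\phi)+2\,\p_z\mu\,\p_i\p_zu_3
+\mu\,\p_i\p_z^2u_3 ,
\]
and $\eps$ times each of these three terms is bounded in $\|\cdot\|_{1,\infty}$.

Apply $Z_j$ to \eqref{W}. Since the fields $Z_j$ commute with each other,
\[
(\nu D_t-\eps\Delta)Z_jW=Z_j\tilde G-\sum_lZ_j(\nu v_l)Z_lW
-\delta_{j3}\,\eps\,(2\phi'\p_z^2W+\phi''\p_zW).
\]
As in \cite{P}, we bound $\eps\p_z^2W=\nu D_tW-\tilde G-\eps\Delta_\tau W$ by means of
the equation. The whole right-hand side is then bounded by $C$ in $L^\infty$. Both $W$
and $Z_jW$ vanish on the boundary and at infinity, so the maximum principle gives
$\|W(t)\|_{1,\infty}\le\|W(0)\|_{1,\infty}+Ct$.
\end{proof}

We return to $\p_zu_\tau=\mu^{-1}(W+2au_\tau)+\nabla_\tau u_3$. Lemma~\ref{l:prod},
\eqref{low} and Propositions \ref{p:Y}, \ref{p:W2} and \ref{p:Winf} give
\begin{equation}\label{utau}
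\|\p_zu_\tau\|_{m-1}+\|\p_zu_\tau\|_{1,\infty}\le C_0 .
\end{equation}

\section{Proof of Theorem \ref{t:lin}, part III: estimates on $\p_zu_3$}\label{s:u3}

From now on, we write $R=\p_zp$.

\begin{propo}\label{p:u3}
For every coefficient $b$, we have $\|bD_tY\|_{m-1}\le C_0$. Moreover,
\[
|\p_zu_3|_{m-1}\le C_0\big(1+\|R\|_{m-1}+\|R\|_{1,\infty}\big).
\]
\end{propo}

\begin{proof}
Write $bD_t=\sum b_l\p_l$ again. By \eqref{low}, $|b_l|_{m-1}\le C_0$, and
$|b_3|\le C_0\phi$ pointwise. Let $|\alpha|\le m-1$. Then
$\|b_lZ^\alpha\p_lY\|_0\le C_0\|Y\|_m$ by \eqref{com}, while
$\|[Z^\alpha,b_l]\p_lY\|_0\le C_0$ by Lemma~\ref{l:prod}(c) and \eqref{low}. With
Proposition~\ref{p:Y}, this proves the first assertion.

The equation $\p_zu_3=-\kappa D_tp-\dv_\tau u_\tau$ now gives
$\|\p_zu_3\|_{m-1}\le C_0$. Differentiating it, we find
\[
\p_z^2u_3=-\sum_j\kappa v_jZ_jR-[\p_z,\kappa D_t]p-\dv_\tau\p_zu_\tau .
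\]
We estimate the three terms in $\|\cdot\|_{m-2}$. The first is at most
$C_0(\|R\|_{m-1}+\|R\|_{1,\infty})$, by \eqref{low} and Lemma~\ref{l:prod}(c) with
$k=m-2$. The second is at most $C_0$ by \eqref{dcom} and \eqref{slow}, and the third by
\eqref{utau}.
\end{proof}

\section{Proof of Theorem \ref{t:lin}, part IV: estimates on $\p_zp$}\label{s:R}

With the coefficient $\sigma=(\mu+\lambda)\kappa$, the first equation of \eqref{L} gives
\[
\St_{33}=(\mu+\lambda)\dv u-2\mu\dv_\tau u_\tau=-\sigma D_tp-2\mu\dv_\tau u_\tau .
\]
The third momentum equation thus reads
\begin{equation}\label{R}
\sigma D_tR+\frac R\eps=\frac h\eps+g,
\end{equation}
where
\[
h=\rho\,(F_3-D_tu_3),\qquad
g=\dv_\tau\St_{\tau3}-2\p_z(\mu\dv_\tau u_\tau)-[\p_z,\sigma D_t]p .
\]
By \eqref{classes} and \eqref{dcom}, $g$ is a viscous remainder and $h\in\cA$. In
particular $\|h\|_{3,\infty}\le C$. Proposition~\ref{p:u3}, \eqref{low} and \eqref{slow}
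then give
\begin{equation}\label{h}
\|h\|_{m-1}+\|h\|_{2,\infty}\le C_0 .
\end{equation}
Both estimates below rest on the following remark, in which $E,\psi\ge0$:
\begin{equation}\label{ode}
E'+\frac{c_0}\eps E\le\frac{C_0}\eps+\psi\quad\Longrightarrow\quad
E(t)\le E(0)+\frac{C_0}{c_0}+\int_0^t\psi\,ds .
\end{equation}

\subsection{Conormal energy estimates}

\begin{propo}\label{p:R2}
We have $\|R\|_{m-1}\le C_0$.
\end{propo}

\begin{proof}
Take the product $\langle\cdot,\cdot\rangle_{m-1}$ of \eqref{R} with $R\in\cB$.
Lemma~\ref{l:transp} and Young's inequality give
\[
\frac d{dt}E_{m-1}(\sigma,R)+\frac1\eps\|R\|_{m-1}^2
\le\frac2\eps\|h\|_{m-1}^2+2\eps\|g\|_{m-1}^2+C .
\]
We conclude with \eqref{h}, \eqref{ode} and \eqref{rem}.
\end{proof}

\subsection{$L^\infty$ estimates}

\begin{propo}\label{p:Rinf}
We have $\|R\|_{2,\infty}\le C_0$.
\end{propo}

\begin{proof}
We have $\sqrt\eps\,\|g\|_{2,\infty}\le C$. For the first two terms of $g$, this follows
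from Proposition~\ref{p:visc}. The third term is
$\p_z\sigma\,D_tp+\sigma\,\p_z\bar u\cdot\nabla p$, for which we use the last term of
$X(\bar Y)$.

Let $|\alpha|\le2$ and $r=Z^\alpha R$. The commutator $[Z^\alpha,\sigma D_t]R$ involves
at most two conormal derivatives of $\sigma v$ and of $R$, so it is bounded by $C$.
Hence $\sigma D_tr+r/\eps=Z^\alpha h/\eps+e$ with $\sqrt\eps\,|e|\le C$. Multiplying by
$2r/\sigma$ and using \eqref{h}, we get
\[
D_t(r^2)+\frac{c_0}\eps r^2\le\frac{C_0}\eps+C .
\]
The trajectories of $\bar u$ stay in $\overline\Omega$, and we apply \eqref{ode} along
each of them.
\end{proof}

\section{Proof of Theorem \ref{t:lin}, part V: conclusion}\label{s:end}

Propositions \ref{p:Y}, \ref{p:visc}, \ref{p:u3}, \ref{p:R2} and \ref{p:Rinf}, together
with \eqref{utau}, bound every term of $X(Y)$ by $C_0$. This constant does not depend on
$M$, so we may choose $M=\max(C_0,M_0)$. The constants $C$ are then fixed, and we choose
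$T^*\le1$ with $CT^*\le1$ for all of them. Neither choice involves $\eps$.

It remains to bound $\eps\int_0^T\|\nabla^2u_\tau\|_{m-1}^2\,dt$. In view of
Proposition~\ref{p:Y}, we only have to consider
\[
\mu\,\p_z^2u_\tau=\p_zW+\mu\nabla_\tau\p_zu_3+2a\,\p_zu_\tau-\omega\,\p_z\mu .
\]
The first three terms are controlled by Propositions \ref{p:W2} and \ref{p:Y}. The last
one satisfies $\sqrt\eps\,\|\omega\,\p_z\mu\|_{m-1}\le C$. Indeed, in the Leibniz
formula, either at most $m-3$ derivatives fall on $\omega$ and Proposition~\ref{p:visc}
applies, or at most one falls on $\p_z\mu\in\cB$. We divide by $\mu$ using
Lemma~\ref{l:prod}(b) with $k=m$, and Theorem~\ref{t:lin} is proved. \qed

\begin{proof}[Proof of Theorem \ref{t:apriori}]
By Lemma~\ref{l:prod}(a), $c\le\rho(0)\le c'$ for some $c'$ depending on $N_0$. We make
the data admissible without changing them in the range $c/4\le\rho\le4c'$. At $t=0$,
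every term of $X(Y)$ is bounded in terms of $N_0$, $c$ and $\eps_0$. Only
$|\p_zu_3|_{m-1}$ needs an argument. With $q=\rho u_3$, the mass equation gives
\[
\p_zq=-\p_t\rho-\dv_\tau(\rho u_\tau),\qquad
\p_zu_3=\rho^{-1}\p_zq+(q/\phi)\,Z_3(\rho^{-1}).
\]
Parts (b) and (d) of Lemma~\ref{l:prod} bound $\p_zq$, $q/\phi$ and $\p_zu_3$ in
$|\cdot|_{m-1}$, in this order.

We can therefore apply Theorem~\ref{t:lin} with $\bar Y=Y$, as long as $X(Y)\le2M$ and
$c/4\le\rho\le4c'$. It gives $X(Y)\le M$. Since $|\p_t\rho|\le C$, we also have
$c/2\le\rho\le2c'$ once $T^*$ is small enough. By continuity, these bounds hold on all of
$[0,T]$, and \eqref{bound} follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AK} M.S.~Ayd{\i}n and I.~Kukavica. Uniform bounds and the inviscid limit for the
Navier-Stokes equations with Navier boundary conditions. arXiv:2404.17111, 2024.

\bibitem{FTZ} M.~Fei, T.~Tao and Z.~Zhang. On the zero-viscosity limit of the
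Navier-Stokes equations in the half-space. arXiv:1609.03778, 2016.

\bibitem{GPWY} J.~Gao, L.~Peng, J.~Wu and Z.-A.~Yao. Global uniform regularity and
vanishing vertical viscosity limit for the compressible Navier-Stokes equations in the
half-space. arXiv:2605.23233, 2026.

\bibitem{G} O.~Gu\`es. Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique.
\emph{Comm. Partial Differential Equations}, 15:595--645, 1990.

\bibitem{IP} D.~Iftimie and G.~Planas. Inviscid limits for the Navier-Stokes equations
with Navier friction boundary conditions. \emph{Nonlinearity}, 19:899--918, 2006.

\bibitem{IS} D.~Iftimie and F.~Sueur. Viscous boundary layers for the Navier-Stokes
equations with the Navier slip conditions. \emph{Arch. Ration. Mech. Anal.},
199:145--175, 2011.

\bibitem{LSU} O.A.~Ladyzhenskaya, V.A.~Solonnikov and N.N.~Ural'tseva. \emph{Linear and
Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

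\bibitem{LW} H.~Liu and J.~Wu. Uniform regularity for the compressible
Navier-Stokes-Poisson system under Navier-slip boundary conditions. arXiv:2610.32454, 2026.

\bibitem{M} A.~Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in
Several Space Variables}. Springer, 1984.

\bibitem{MR} N.~Masmoudi and F.~Rousset. Uniform regularity for the Navier-Stokes equation
with Navier boundary condition. \emph{Arch. Ration. Mech. Anal.}, 203:529--575, 2012.

\bibitem{MRS} N.~Masmoudi, F.~Rousset and C.~Sun. Uniform regularity for the compressible
Navier-Stokes system with low Mach number in bounded domains. arXiv:2106.06077, 2021.

\bibitem{MN} A.~Matsumura and T.~Nishida. Initial boundary value problems for the
equations of motion of compressible viscous and heat-conductive fluids.
\emph{Comm. Math. Phys.}, 89:445--464, 1983.

\bibitem{P} M.~Paddick. The strong inviscid limit of the isentropic compressible
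Navier-Stokes equations with Navier boundary conditions. \emph{Discrete Contin. Dyn.
Syst.}, 36:2673--2709, 2016. arXiv:1410.2811.

\bibitem{So} V.A.~Solonnikov. On boundary value problems for linear parabolic systems of
differential equations of general form. \emph{Proc. Steklov Inst. Math.}, 83:1--184, 1965.

\bibitem{S} F.~Sueur. On the inviscid limit for the compressible Navier-Stokes system in
an impermeable bounded domain. \emph{J. Math. Fluid Mech.}, 16:163--178, 2014.

\bibitem{WWZ} C.~Wang, Y.~Wang and Z.~Zhang. Zero-viscosity limit of the Navier-Stokes
equations in the analytic setting. \emph{Arch. Ration. Mech. Anal.}, 224:555--595, 2017.

\bibitem{W} Y.~Wang. Uniform regularity and vanishing dissipation limit for the full
compressible Navier-Stokes system in 3-D bounded domain. arXiv:1508.03911, 2015.

\bibitem{WXY} Y.~Wang, Z.~Xin and Y.~Yong. Uniform regularity and vanishing viscosity
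limit for the compressible Navier-Stokes with general Navier-slip boundary conditions in
three-dimensional domains. \emph{SIAM J. Math. Anal.}, 47:4123--4191, 2015.

\bibitem{WW} Y.-G.~Wang and M.~Williams. The inviscid limit and stability of
characteristic boundary layers for the compressible Navier-Stokes equations with
Navier-friction boundary conditions. \emph{Ann. Inst. Fourier}, 62:2257--2314, 2012.

\end{thebibliography}

\end{document}
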